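\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
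\newcommand{\Wmin}{\mathcal{W}^{\mathrm{min}}}
\newcommand{\Wmax}{\mathcal{W}^{\mathrm{max}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Absolute Extreme Points of Complex Free Spectrahedra in Few Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded real free spectrahedron is the matrix convex hull of its absolute extreme points, but a complex one in four self-adjoint variables may have no such points. We show that four is optimal: in three or fewer variables there is always an absolute extreme point, in level one or two. The Krein-Milman property can nevertheless fail in three variables. In two variables, the spanning theorem of Evert and Helton holds over the complex field, except possibly when the first level is an ellipse whose equation is a repeated factor of the determinant of the pencil. We also answer two questions of Passer on minimal and maximal matrix convex sets.
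\end{abstract}

\maketitle

\section{Introduction}

A nonempty compact convex subset of $\bR^g$ has three properties of increasing strength. It has an extreme point, it is the closed convex hull of its extreme points (the Krein-Milman property), and it is their convex hull with no closure (the Carath\'eodory property). For matrix convex sets, these three statements come apart.

A \textit{matrix convex set} $\cC = \bigcup_n \cC(n)$ is a collection of $g$-tuples of self-adjoint complex $n \times n$ matrices that is closed under direct sums and isometric compressions. A \textit{dilation} of $X \in \cC$ is an element of $\cC$ that has $X$ as its top left corner, and $X$ is \textit{maximal} if all of its dilations are direct sums. Dilations are finite-dimensional unless we say otherwise. The \textit{absolute extreme points} of $\cC$, also called free extreme points, are its irreducible maximal elements \cite[Theorem 1.1]{EHKM}. They correspond to the finite-dimensional boundary representations of the associated operator system \cite{Arv, Kleski, Kriel}; see \cite{EPS} for a survey. A maximal element is a direct sum of absolute extreme points. Hence $\cC$ is the matrix convex hull of its absolute extreme points as soon as each of its elements has a maximal dilation.

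Given self-adjoint matrices $A_1, \ldots, A_g \in M_k = M_k(\bC)$, the \textit{free spectrahedron} $\cD_A$ consists of the self-adjoint tuples $X$ with
\[ L_A(X) := I - \sum_{j=1}^g X_j \otimes A_j \geq 0. \]
Evert and Helton \cite{EH} proved that a bounded free spectrahedron has the Carath\'eodory property for absolute extreme points if it is closed under entrywise complex conjugation. Extensions of this theorem, and the finer structure of the extreme points it provides, are studied under the same hypothesis in \cite{Evert, EG, Netzer}.

Passer \cite{Passer} showed that the hypothesis cannot be dropped. His description of the maximal elements among partly self-adjoint row contractions \cite[Theorem 2.8]{Passer} has two consequences. For $g \geq 3$, a complex free spectrahedron can have the Krein-Milman property without the Carath\'eodory property \cite[Corollary 2.10]{Passer}. For $g \geq 4$, it can have no absolute extreme points at all \cite[Corollary 2.11]{Passer}, the first example coming from the Cuntz isometries \cite[Example 6.30]{Kriel}. Further complex examples appear in \cite{EP}. To our knowledge, it was not known whether any of the three properties can fail for $g = 2$, or whether the first two can fail for $g = 3$.

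We determine how many variables each failure requires, up to one degenerate case. Let $\cD_A$ be a bounded complex free spectrahedron in $g$ self-adjoint variables.
\begin{itemize}
\item If $g \leq 3$, then $\cD_A$ has an absolute extreme point in level one or two (Theorem \ref{thm:exist}). Both bounds are optimal.
\item If $g = 3$, then the Krein-Milman property can fail (Corollary \ref{cor:KM}).
\item If $g = 2$, then $\cD_A$ has the Carath\'eodory property, except possibly when $\cD_A(1)$ is an ellipse and $\dim \ker L_A(\lambda) \geq 2$ at every boundary point $\lambda$ (Theorem \ref{thm:two}). We have not been able to decide this remaining case.
\end{itemize}
The positive results rest on a fact proved in section \ref{sec:first}: a three-dimensional spectrahedron with no absolute extreme points in the first level is an ellipsoid, and a local version of this statement also holds. Sections \ref{sec:three} and \ref{sec:two} treat three and two variables. Section \ref{sec:geometry}, which is independent of the others, answers the two questions that close \cite{Passer}.

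\section{Dilations and the First Level}\label{sec:first}

Throughout, $\cD_A$ is bounded and $\cL = \operatorname{span}_\bC\{I, A_1, \ldots, A_g\} \subseteq M_k$. Boundedness means that $\sum x_j A_j \geq 0$ only for $x = 0$. Hence $\dim \cL = g+1$, and the functional $\tau$ that reads off the coefficient of $I$ is strictly positive on the nonzero positive elements of $\cL$. We apply $\tau$ to matrices entrywise. The matrices $L_A(X)$ with $X \in \cD_A(n)$ are then exactly the positive $P \in M_n(\cL)$ with $\tau(P) = I_n$.

For any positive $P \in M_n(\cL)$, set
\[ \cV(P) = \{ W \in M_{1,n}(\cL) : \ker P \subseteq \ker W \}, \qquad Q_P(U, W) = U P^\dagger W^* \in M_k, \]
where $P^\dagger$ is the Moore-Penrose inverse and $U, W \in \cV(P)$. Replacing $P$ by $G^*PG$ for an invertible scalar matrix $G$ does not change $\dim \cV(P)$. If $P = L_A(X)$, then $\cV(P)$ is the direct sum of the span of the $n$ rows of $P$ and
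\[ \cK(P) = \{W \in \cV(P) : \tau(W) = 0\}. \]
This is the dilation subspace of \cite{EH}, and the strategy of lowering its dimension by successive dilations comes from that paper. We call
\[ \delta(X) = \dim \cK(P) = \dim \cV(P) - n \leq gn \]
the \textit{defect} of $X$. The first lemma is a standard Schur complement computation, and its last sentence is \cite[Lemma 2.1]{EH}.

\begin{lemma}\label{lem:schur}
Let $X \in \cD_A(n)$ and $P = L_A(X)$. Let $W$ be a matrix with rows $W_1, \ldots, W_N \in \cK(P)$. Suppose $C \in M_N(\cL)$ is such that $\tau(C)$ is positive definite and $S := C - W P^\dagger W^* \geq 0$. Then $P' = \begin{bmatrix} P & W^* \\ W & C \end{bmatrix}$ is positive, and
\begin{gather}
\cV(P') = \{ (U, D) \in \cV(P) \times M_{1,N}(\cL) : (D - U P^\dagger W^*) \ker S = 0 \}, \label{eq:V} \\
Q_{P'}\big( (0, D), (U, D') \big) = D S^\dagger (D' - U P^\dagger W^*)^*. \label{eq:Q}
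\end{gather}
The tuple $X$ has a dilation of size $n + N$ and defect $\dim \cV(P') - n - N$. Moreover, $X$ is maximal if and only if $\delta(X) = 0$.
\end{lemma}

\begin{proof}
We have $P' = R^*(P \oplus S)R$ for $R = \begin{bmatrix} I & P^\dagger W^* \\ 0 & I \end{bmatrix}$, and $(U, D)R^{-1} = (U, D - UP^\dagger W^*)$. This gives positivity and both formulas. Conjugating $P'$ by $I_n \oplus \tau(C)^{-1/2}$ produces $L_A(X')$ for a dilation $X'$ of $X$.

If $\cK(P) \neq 0$, then a small nonzero $W$ and $C = I$ give a nontrivial dilation. Conversely, for any dilation $X'$, the rows of the lower left block of $L_A(X')$ belong to $\cK(P)$.
\end{proof}

For an operator system $\cM \subseteq M_k$ with positive cone $\cM^+$, and for $S \in \cM^+$, we similarly write $\cV_\cM(S) = \{D \in \cM : \ker S \subseteq \ker D\}$. The next lemma starts from the description of faces of spectrahedra in \cite{RG}.

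\begin{lemma}\label{lem:ray}
Suppose $\dim \cM \geq 2$ and $S$ spans an extreme ray of $\cM^+$. Then $\cV = \cV_\cM(S)$ satisfies $\cV \cap \cV^* = \bC S$ and $2 \dim \cV \leq \dim \cM$. In particular, if $g \leq 2$, then every extreme point of $\cD_A(1)$ is an absolute extreme point of $\cD_A$.
\end{lemma}

\begin{proof}
If $D \in \cV$ is self-adjoint, then $S \pm \varepsilon D \geq 0$ for small $\varepsilon$, so $D \in \bR S$. Thus $\cV \cap \cV^* = \bC S$, and in particular $S$ is singular. For a unit vector $\xi \in \ker S$, the state $D \mapsto \xi^* D \xi$ vanishes on $\cV + \cV^*$. Hence $2\dim \cV - 1 \leq \dim \cM - 1$.
\end{proof}

When $\dim \cM = 4$, the space $\cV$ can have dimension two, as it does for $\cM = M_2$. If this happens along a whole cap of the boundary, then the cap must look like part of the boundary of $M_2^+$.

\begin{proposition}\label{prop:ellipsoid}
Let $\cM \subseteq M_k$ be a four-dimensional operator system, and let $h$ be a self-adjoint linear functional that is strictly positive at some point of $\cM^+$. Suppose $\dim \cV_\cM(S) \geq 2$ whenever $S$ spans an extreme ray of $\cM^+$ and $h(S) > 0$. Then there is a $*$-preserving linear bijection $\phi: M_2 \to \cM$ with the following properties.
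\begin{enumerate}
\item The singular $S \in \cM^+$ with $h(S) > 0$ are exactly the matrices $\phi(p)$, where $p \geq 0$ has rank one and $h(\phi(p)) > 0$.
\item For every such $p$, we have $\cV_\cM(\phi(p)) = \phi(M_2\, p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The trace one elements of $\cM^+$ form a three-dimensional convex body $K$, whose boundary consists of the singular elements. The part of $\partial K$ in an open half-space is connected, so $\Gamma = \{S \in \partial K : h(S) > 0\}$ is a nonempty connected surface. We drop the subscript from $\cV_\cM$.

Let $S \in \Gamma$ be an extreme point of $K$. By Lemma \ref{lem:ray}, $\dim \cV(S) = 2$, so $H_S = \cV(S) + \cV(S)^*$ is a hyperplane. It is the kernel of $D \mapsto \xi^* D \xi$ for every nonzero $\xi \in \ker S$. A positive element of $H_S$ therefore annihilates $\ker S$, so it lies in $\cV(S) \cap \cV(S)^*$. This shows that
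\begin{equation}\label{eq:exposed} H_S \cap K = \{S\}. \end{equation}
Now write an arbitrary $S' \in \Gamma$ as a convex combination of extreme points with positive weights. One of these points, $S$, lies in $\Gamma$, and $0 \neq \ker S' \subseteq \ker S$. Then $S' \in H_S$, so $S' = S$. Hence every point of $\Gamma$ is extreme.

For $S \in \Gamma$, regard $\cV(S)$ as a line $\ell_S$ in the complex projective space $\bP \cM \cong \bP^3$. It meets its conjugate line $\ell_S^*$ exactly at $S$. Suppose $S \neq S'$ are points of $\Gamma$ with kernel vectors $\xi$ and $\xi'$ that are not orthogonal. The functional $b(D) = \xi'^* D \xi$ is nonzero and vanishes on $\cV(S) + \cV(S')^*$, so $\ell_S$ meets $\ell_{S'}^*$. On the other hand, $\ell_S$ does not meet $\ell_{S'}$. Indeed, a nonzero $D \in \cV(S) \cap \cV(S')$ is not a multiple of $S$ by (\ref{eq:exposed}), so $S, D, D^*$ span $H_S$. Then $S, D, D^*, S'$ span $\cM$, yet $b$ vanishes on all four.

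Let $S_j \to S$ be a sequence of distinct points of $\Gamma \setminus \{S\}$. After passing to a subsequence, unit vectors $\xi_j \in \ker S_j$ converge to some $\xi \in \ker S$, and no two of these vectors are orthogonal. The lines $\ell_S, \ell_{S_1}, \ell_{S_2}, \ldots$ are then pairwise skew, and each meets all of their conjugates. Three pairwise skew lines lie on a unique smooth quadric, and their common transversals form the opposite ruling of that quadric. Applying this to $\ell_{S_1}^*, \ell_{S_2}^*, \ell_{S_3}^*$, we find a quadric $\Sigma$ with a ruling $\cF$ that contains $\ell_S$ and every $\ell_{S_j}$. By uniqueness, $\Sigma = \Sigma^*$.

The determinant vanishes on infinitely many lines of $\Sigma$, so $\Sigma$ is a component of the surface $\{\det = 0\}$. Thus only finitely many rulings $\cF_1, \ldots, \cF_m$ arise in this way, and the sets $\Gamma_i = \{S \in \Gamma : \ell_S \in \cF_i\}$ cover $\Gamma$. Distinct rulings share only finitely many lines, so $\Gamma_i \cap \Gamma_j$ is finite for $i \neq j$. For the same reason, the previous paragraph shows that each $\Gamma_i$ is closed in $\Gamma$. A connected surface remains connected when finitely many points are removed, so $\Gamma = \Gamma_i$ for some $i$.

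The corresponding quadric $\Sigma$ is defined by a nondegenerate real quadratic form on the self-adjoint part of $\cM$, and this form vanishes on $\Gamma$. Its signature is not $(2,2)$, since then the lines through $S$ would be real, whereas $\ell_S \neq \ell_S^*$. Up to sign it therefore has signature $(1,3)$, as does the determinant on self-adjoint $2 \times 2$ matrices. This gives a $*$-preserving bijection $\phi$ that takes the singular $2 \times 2$ matrices onto $\Sigma$.

Since $\Gamma$ is connected, we may change the sign of $\phi$ so that $\phi^{-1}(\Gamma)$ consists of positive matrices. The two lines through a rank one matrix $p$ are $M_2\, p$ and $p M_2$, so after composing $\phi$ with the transpose if necessary, (2) holds on $\Gamma$. Finally, the rays of rank one matrices $p \geq 0$ form a sphere, and those with $h(\phi(p)) > 0$ form a connected open cap. The rays through $\phi^{-1}(\Gamma)$ form a closed subset of this cap, which is also open by invariance of domain. This proves (1).
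\end{proof}

\section{Absolute Extreme Points in Three Variables}\label{sec:three}

If the first level contains no absolute extreme point, then it is an ellipsoid by Proposition \ref{prop:ellipsoid}. We find one in the second level by joining two boundary points of the ellipsoid.

\begin{theorem}\label{thm:exist}
Every bounded complex free spectrahedron in at most three self-adjoint variables has an absolute extreme point in level one or level two.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ray}, we may assume $g = 3$. Suppose that no element of $\cD_A(1)$ or $\cD_A(2)$ is maximal. Then Proposition \ref{prop:ellipsoid} applies to $\cM = \cL$ and $h = \tau$. The surface $\Gamma = \partial K$ is compact, so the cap is the whole sphere and $\phi(M_2^+) = \cL^+$. For nonzero $w \in \bC^2$, put $N_w = \ker \phi(ww^*) \neq 0$. The elements of $\cL$ that annihilate $N_w$ are exactly the matrices $\phi(uw^*)$, $u \in \bC^2$.

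For linearly independent $w_1, w_2 \in \bC^2$ and $c \geq 0$, consider
\[ P_c = \begin{bmatrix} \phi(w_1w_1^*) & c\,\phi(w_1w_2^*) \\ c\,\phi(w_2w_1^*) & \phi(w_2w_2^*) \end{bmatrix}. \]
Each $P_c$ annihilates $N_{w_1} \oplus N_{w_2}$, and $P_0$ is positive definite on the orthogonal complement. Hence $P_c \geq 0$ for small $c > 0$. Compressing $P_c$ by a nonzero $\alpha \in \bC^2$ gives the image under $\phi$ of a nonzero matrix congruent to
\[ \begin{bmatrix} |\alpha_1|^2 & c\,\overline{\alpha_1}\alpha_2 \\ c\,\overline{\alpha_2}\alpha_1 & |\alpha_2|^2 \end{bmatrix}. \]
So, $P_c \geq 0$ forces $c \leq 1$ and makes $\tau(P_c)$ positive definite. Let $c \in (0,1]$ be as large as possible. Then $P_c$ has a kernel vector $(\xi_1, \xi_2) \notin N_{w_1} \oplus N_{w_2}$. Since no element of $\cD_A(2)$ is maximal, $\dim \cV(P_c) \geq 3$. Every element of $\cV(P_c)$ has the form $(\phi(u_1w_1^*), \phi(u_2w_2^*))$.

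If $c = 1$, then $\ker P_c$ contains $(\xi, \xi)$ for every $\xi \in N_{w_1 + w_2}$. This forces $u_1w_1^* + u_2w_2^* \in \bC^2(w_1 + w_2)^*$, that is, $u_1 = u_2$. Then $\dim \cV(P_c) \leq 2$, so we must have $c < 1$.

Define linear maps $m_i(u) = \phi(uw_i^*)\xi_i$. The kernel equations are
\[ m_1(w_1) + c\, m_2(w_1) = 0, \qquad c\, m_1(w_2) + m_2(w_2) = 0. \]
The conditions $m_i(w_i) = 0$, $\xi_i \in N_{w_i}$, and $m_i = 0$ are equivalent. By the kernel equations, they hold for both $i$ if they hold for one, so they hold for neither. The map $(u_1, u_2) \mapsto m_1(u_1) + m_2(u_2)$ has kernel of dimension at least three, so it has rank one. Thus $m_i = l_i(\cdot)\,m$ for a vector $m$ and functionals $l_i$. All four numbers $l_i(w_j)$ are nonzero, and
\begin{equation}\label{eq:cross} c^2 = \frac{l_1(w_1)\, l_2(w_2)}{l_1(w_2)\, l_2(w_1)}. \end{equation}
Let $v_i$ span $\ker l_i$. Since $\phi(v_iw_i^*)$ annihilates both $N_{w_i}$ and $\xi_i$, its rank is strictly less than that of $\phi(w_iw_i^*)$.

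We now vary $w_1$. Let $r$ be the largest rank of any $\phi(uw^*)$, and consider the proper algebraic subset
\[ \cZ = \{ ([u], [\overline{w}]) \in \bP^1 \times \bP^1 : \rank \phi(uw^*) < r \}. \]
It contains both points $([v_i], [\overline{w_i}])$. If $([w], [\overline{w}]) \in \cZ$, then $\cZ$ contains the whole line $\bP^1 \times \{[\overline{w}]\}$, so this happens for only finitely many $[w]$. Fix $w_2$ outside this finite set. There are then only finitely many possibilities for $[v_2]$, and we fix a representative of each.

By (\ref{eq:cross}) and $c \neq 1$, the vectors $v_1$ and $v_2$ are independent. We may therefore write $[w_1] = [w_2 + zv_2]$ and $[v_1] = [w_2 + yv_2]$, with $z \neq 0$. Equation (\ref{eq:cross}) becomes $c^2 = 1 - z/y$, so
\[ y\overline{z} = \frac{|z|^2}{1 - c^2} > 0. \]
For each choice of $v_2$, the pair $(y, \overline{z})$ is a system of affine coordinates on $\bP^1 \times \bP^1$. If the rational function $y\overline{z}$ is nonconstant on an irreducible curve in $\cZ$, then it is real only on a subset of real dimension at most one. The corresponding points $[w_1]$ form a null set. Since every $[w_1] \neq [w_2]$ occurs, it follows that for some $v_2$, the function $y\overline{z}$ is a constant $R > 0$ on some curve in $\cZ$. Then $\cZ$ contains the curve $y\overline{z} = R$, and with it the infinitely many points $([w], [\overline{w}])$ given by $y = z$, $|z|^2 = R$. This is a contradiction.
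\end{proof}

\begin{remark}
The number of variables is optimal by \cite[Corollary 2.11]{Passer}. The second level is also needed, since the only absolute extreme point of the free spectrahedron of the three Pauli matrices is the Pauli triple itself \cite[\S 2]{EP}.
\end{remark}

The absolute extreme points given by Theorem \ref{thm:exist} need not span, even after a closure. Consider the pairs of matrices
\[ \cT = \{ (T, X) : TT^* \leq X \leq I \} = \left\{ (T, X) : \begin{bmatrix} X & T \\ T^* & I \end{bmatrix} \oplus (I - X) \geq 0 \right\}. \]
This is a bounded free spectrahedron in the three self-adjoint variables $\operatorname{Re} T$, $\operatorname{Im} T$, and $X - \frac12 I$. The following argument is modeled on \cite[Theorem 2.8]{Passer}.

\begin{proposition}\label{prop:toeplitz}
Among pairs of Hilbert space operators with $TT^* \leq X \leq I$, the maximal ones are exactly those where $T$ is an isometry and $X = TT^*$.
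\end{proposition}

\begin{proof}
If $X \neq TT^*$, then $\left( \begin{bmatrix} T & (X - TT^*)^{1/2} \\ 0 & 0 \end{bmatrix}, X \oplus 0 \right)$ is a nontrivial dilation. If $X = TT^*$ but $T^*T \neq I$, then $V = \begin{bmatrix} T & 0 \\ (I - T^*T)^{1/2} & 0 \end{bmatrix}$ is a partial isometry, and $(V, VV^*)$ is a nontrivial dilation.

Conversely, let $T$ be an isometry, and let $(V, Y)$ dilate $(T, TT^*)$, with $V = \begin{bmatrix} T & B \\ C & D \end{bmatrix}$. Since $V$ is a contraction, $C = 0$. The top left corner of $Y - VV^* \geq 0$ is $-BB^*$, so $B = 0$. A positive operator with a zero corner is block diagonal, so $Y$ is block diagonal as well.
\end{proof}

\begin{corollary}\label{cor:KM}
There is a bounded complex free spectrahedron in three self-adjoint variables that is not the closed matrix convex hull of its absolute extreme points.
\end{corollary}

\begin{proof}
The dilations used above are finite-dimensional when $T$ is, and finite-dimensional isometries are unitary. So the absolute extreme points of $\cT$ are the scalar pairs $(\zeta, 1)$ with $|\zeta| = 1$. Every point of their closed matrix convex hull has $X = I$.
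\end{proof}

\section{Absolute Extreme Points in Two Variables}\label{sec:two}

In this section $g = 2$. A dilation by one dimension depends on three real parameters, which is why Proposition \ref{prop:ellipsoid} applies here too.

\begin{lemma}\label{lem:step}
Let $X \in \cD_A(n)$, $P = L_A(X)$, and $0 \neq W \in \cK(P)$. Set $Q = Q_P(W, W)$ and $\cM = \cL + \bC Q$. If no dilation of $X$ of size $n+1$ has smaller defect, then $Q \notin \cL$ and $\cD_A(1)$ is an ellipse. Moreover, there is a unital $*$-preserving linear bijection $\phi: M_2 \to \cM$ with the following properties.
\begin{enumerate}
\item The nonzero singular elements of $\cL^+$ are exactly the matrices $\phi(p) \in \cL$, where $p \geq 0$ has rank one.
\item For every such $p$, there is a nonzero $\xi \in \bC^k$ with $\phi(M_2\, p)\xi = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $S = C - tQ \geq 0$, where $C \in \cL$ and $t > 0$, and suppose no nonzero element of $\cL$ annihilates $\ker S$. Since $C \geq tQ \neq 0$, we have $\tau(C) > 0$, so Lemma \ref{lem:schur} applies to the row $\sqrt{t}\,W$. By (\ref{eq:V}), the map $(U, D) \mapsto U$ from $\cV(P')$ to $\cV(P)$ is injective. The size has grown by one, so the defect has dropped. Hence no such $S$ exists.

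In particular $Q \notin \cL$, as otherwise we could take $S = 0$. Define $h$ on $\cM$ by $h(C - tQ) = t$. If $S \in \cM^+$ has $h(S) > 0$, then $\cV_\cM(S)$ contains both $S \notin \cL$ and a nonzero element of $\cL$. Therefore Proposition \ref{prop:ellipsoid} provides a map $\phi$.

The hyperplane $\cL = \ker h$ passes through the interior point $I$ of $\cM^+$. So the boundary of $\Gamma$ in $\partial K$ is the closed curve $\partial K \cap \cL$, and it corresponds under $\phi$ to the circle that bounds the cap. This proves (1). Taking limits of unit kernel vectors from within the cap proves (2). By (1), $\cL^+$ is a circular cone, so its compact section $\cD_A(1)$ is an ellipse, and $x = \phi^{-1}(I)$ is positive definite. Replacing $\phi$ with $z \mapsto \phi(x^{1/2} z x^{1/2})$ makes it unital and preserves (1) and (2).
\end{proof}

For an ellipse, we will first raise the defect by two and then lower it by at least three. For the next two lemmas, assume that $\cD_A(1)$ is an ellipse and that $\ker L_A(\lambda)$ is one-dimensional at some boundary point. Fix an arc of the ellipse along which these kernels are one-dimensional and no two are orthogonal. Let $\cE$ be the set of nonzero kernel vectors over this arc. By Lemma \ref{lem:ray},
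\begin{equation}\label{eq:ann} \dim\{D \in \cL : D\xi = 0\} = 1 \quad \text{and} \quad \dim \cL\xi = 2 \qquad \text{for all } \xi \in \cE. \end{equation}
Define the linear spaces
\begin{align*}
\cB &= \{ M \in M_k : M\xi \in \cL\xi \text{ for all } \xi \in \cE \}, \\
\cR(P) &= \{ U \in \cV(P) : Q_P(U, W) \in \cB \text{ for all } W \in \cV(P) \}.
\end{align*}

\begin{lemma}\label{lem:probe}
Let $X \in \cD_A(n)$ and $P = L_A(X)$. Then $X$ has a dilation of defect at most $\dim \cR(P) - n$.
\end{lemma}

\begin{proof}
If $W$ is a row of $P$, then $Q_P(U, W)$ is an entry of $U$, so it lies in $\cL \subseteq \cB$. By finite dimensionality, we may therefore choose $W_1, \ldots, W_N \in \cK(P)$ and unit vectors $\xi_1, \ldots, \xi_N \in \cE$ such that
\[ \cR(P) = \{ U \in \cV(P) : Q_P(U, W_i)\xi_i \in \cL\xi_i \text{ for } 1 \leq i \leq N \}. \]
Let $W$ be the matrix with rows $W_i$, and let $\lambda_i$ be the point of the arc below $\xi_i$. The matrix $C_0 = \bigoplus_i L_A(\lambda_i)$ has kernel $F = \bigoplus_i \bC\xi_i$.

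For self-adjoint $S$ near $C_0$, let $\sigma(S)$ be the Schur complement of the $F^\perp$ block of $S$. This is a self-adjoint operator on $F$ that depends smoothly on $S$. We have $\sigma(C_0) = 0$, and the derivative of $\sigma$ at $C_0$ is compression to $F$. Compression takes $[c_{ij}I] \in M_N(\cL)$ to $[c_{ij}\,\xi_i^*\xi_j]$, and every $\xi_i^*\xi_j$ is nonzero. So the derivative maps the self-adjoint part of $M_N(\cL)$ onto the self-adjoint operators on $F$. By the implicit function theorem, there is a continuous path of self-adjoint $C_t \in M_N(\cL)$ through $C_0$ such that $S_t = C_t - t^2 W P^\dagger W^*$ has $\sigma(S_t) = 0$. For small $t$, the matrix $S_t$ is positive, its kernel is $N$-dimensional and depends continuously on $t$, and $\tau(C_t)$ is positive definite.

Apply Lemma \ref{lem:schur} to $tW$ and $C_t$, with $t > 0$. After rescaling $D$ by $t$, the space (\ref{eq:V}) becomes
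\[ \{ (U, D) : (D - U P^\dagger W^*) \ker S_t = 0 \}. \]
For small $t$, its dimension is at most its dimension at $t = 0$. There the equations read $D_i\xi_i = Q_P(U, W_i)\xi_i$ for all $i$, and by (\ref{eq:ann}) the solution space has dimension $\dim \cR(P) + N$. Subtracting the size $n + N$ gives the claim.
\end{proof}

Let $\phi: M_2 \to \cM$ be as in Lemma \ref{lem:step}. Property (2) shows that $\dim \cM\xi \leq 2$ for each $\xi \in \cE$. By (\ref{eq:ann}), $\cM\xi = \cL\xi$, so $\cM \subseteq \cB$. Products of elements of $\cM$ behave differently.

\begin{lemma}\label{lem:product}
Let $\phi: M_2 \to \cM$ be as in Lemma \ref{lem:step}. If some $Y \in \cM \setminus \bC I$ satisfies $Y\cM \subseteq \cB$, then every element of $\cD_A$ has a maximal dilation.
\end{lemma}

\begin{proof}
Write $Y = \phi(y)$. Choose an orthonormal basis $e_1, e_2$ of $\bC^2$ such that $e_2$ is not an eigenvector of $y^*$, and put $w_s = e_1 + se_2$ for $s \in \bC$. Then $q(r) = \det(w_r, y^*w_r)$ is a polynomial of degree exactly two.

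Let $J$ be the infinite set of those $s$ for which $pw_s = 0$, where $p \geq 0$ has rank one and $\phi(p) = L_A(\lambda)$ for some $\lambda$ in our arc. Consider the condition
\[ \phi(z)\xi = 0 \quad \text{for all } z \in M_2 \text{ with } zw_s = 0. \]
This is a linear system in $\xi$ whose coefficients are polynomials in $s$, and it has a nonzero solution for each $s \in J$. Hence it has a polynomial solution $\xi(s)$. After dividing by common factors, $\xi(s) \neq 0$ for every $s \in \bC$, and $\xi(s) \in \cE$ for $s \in J$. Define $\iota_s : \bC^2 \to \bC^k$ by $\iota_s u = \phi(ue_1^*)\xi(s)$, so that
\begin{equation}\label{eq:iota} \phi(z)\xi(s) = \iota_s(zw_s) \qquad \text{for all } z \in M_2. \end{equation}

If $u \perp w_r$, then $\phi(e_1u^*)\xi(r) = 0$, so $\iota_s u \perp \xi(r)$. It follows that
\begin{equation}\label{eq:kappa} \langle \iota_s u, \xi(r) \rangle = \kappa(r,s) \langle u, w_r \rangle, \end{equation}
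where $\kappa(r,s) = \langle \iota_s e_1, \xi(r) \rangle$ is a polynomial in $\overline{r}$ and $s$. Taking $s = r$ and $u = w_r$ shows that $\kappa(r,r) > 0$ for every $r$. We may therefore fix $s \in J$ such that $\kappa(r,s) \neq 0$ at each root $r$ of $q$. By hypothesis, $Y$ preserves $\cM\xi(s)$, which is the range of $\iota_s$. So $Y\iota_s = \iota_s y'$ for some $y' \in M_2$.

Fix $u \in \bC^2$, and set $f_r(v) = \langle \iota_s u, \iota_r v \rangle - \kappa(r,s)\langle u, v \rangle$. By (\ref{eq:kappa}), $f_r(w_r) = 0$, so $f_r(v) = \overline{\det(w_r, v)}\, f_r(e_2)$. Take $v = y^*w_r$. Then $\iota_r v = Y^*\xi(r)$ by (\ref{eq:iota}), and (\ref{eq:kappa}) gives
\[ \overline{q(r)}\, f_r(e_2) = \kappa(r,s) \, \langle (y' - y)u, w_r \rangle. \]
All four factors are polynomials in $\overline{r}$. The quadratic $\overline{q(r)}$ is coprime to $\kappa(r,s)$, so it divides the last factor, which has degree at most one. Thus both sides vanish, and $f_r = 0$ for all $r$. Setting $r = s$ shows that $\iota_s$ is a multiple of an isometry. After rescaling, we have an isometry $\iota$ and nonzero vectors $w$ and $\xi = \iota w$ such that $\phi(z)\xi = \iota(zw)$ for all $z$.

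Let $p$ be a rank one projection with $\phi(p) \in \cL$. Property (1), applied to $p$ and $I - p$, gives $0 \leq \phi(p) \leq I$. Since
\[ \|\phi(p)\xi\|^2 = \|pw\|^2 = \langle pw, w \rangle = \langle \phi(p)\xi, \xi \rangle, \]
we obtain $\phi(p)^2\xi = \phi(p)\xi$. That is, $\phi(p)$ fixes $\iota(pw)$ and annihilates $\iota((I - p)w)$. For all but at most two such $p$, the vectors $pw$ and $(I-p)w$ form a basis, so $\iota^*\phi(p)\iota = p$. These projections span $\phi^{-1}(\cL)$. Hence the restriction of $\phi^{-1}$ to $\cL$ is completely positive.

The rest is the familiar description of the minimal matrix convex set over a disk; compare \cite[Proposition 14.14]{HKMS}. After a unitary change of basis, $\phi^{-1}(\cL)$ consists of the matrices with equal diagonal entries. For $X \in \cD_A$, applying $\phi^{-1}$ to the entries of $L_A(X)$ gives a positive matrix $\begin{bmatrix} R & T \\ T^* & R \end{bmatrix}$. Here $T = R^{1/2}CR^{1/2}$ for a contraction $C$. Dilating $C$ to a unitary matrix and diagonalizing it expresses this block matrix as a finite sum
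\[ \sum_i G_i \otimes \begin{bmatrix} 1 & \zeta_i \\ \overline{\zeta_i} & 1 \end{bmatrix}, \qquad G_i \geq 0, \quad |\zeta_i| = 1. \]
Applying $\phi$ and rescaling the $G_i$, we obtain $L_A(X) = \sum_i G_i \otimes L_A(\lambda_i)$ for boundary points $\lambda_i$ of the ellipse, with $\sum_i G_i = I$. So $X$ dilates to a direct sum of copies of the $\lambda_i$, which is maximal by Lemma \ref{lem:ray}.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\cD_A$ be a bounded complex free spectrahedron in two self-adjoint variables.
\begin{enumerate}
\item If $\cD_A(1)$ is not an ellipse, then every $X \in \cD_A(n)$ has a maximal dilation of size at most $3n$.
\item If $\cD_A(1)$ is an ellipse and $\dim \ker L_A(\lambda) = 1$ at some boundary point $\lambda$, then every $X \in \cD_A$ has a finite-dimensional maximal dilation.
\end{enumerate}
In either case, $\cD_A$ is the matrix convex hull of its absolute extreme points.
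\end{theorem}

\begin{proof}
In case (1), Lemma \ref{lem:step} shows that a positive defect can always be lowered by adding one dimension. Since $\delta(X) \leq 2n$, at most $2n$ steps are needed.

In case (2), suppose some element has no maximal dilation. Among its dilations, choose $X \in \cD_A(n)$ of least defect $\delta > 0$. Let $P = L_A(X)$, pick a nonzero $W \in \cK(P)$, and let $Q \notin \cL$, $\cM$, and $\phi$ be as in Lemma \ref{lem:step}. For small $t \geq 0$, the matrix $S_t = I - tQ$ is positive definite, and we set
\[ \mathcal{Y}_t = \{ Y \in \cM : Y S_t^{-1} \cM \subseteq \cB \}. \]
Lemma \ref{lem:product} gives $\mathcal{Y}_0 = \bC I$. Each $\mathcal{Y}_t$ is the kernel of a linear map that depends continuously on $t$, and it contains $S_t$. So for small $t > 0$ we have $\mathcal{Y}_t = \bC S_t$, and therefore $\mathcal{Y}_t \cap \cL = 0$.

For such $t$, apply Lemma \ref{lem:schur} to the row $\sqrt{t}\,W$ and $C = I$. The result is $P' = L_A(X')$ for a dilation $X'$ of size $n+1$, and $\cV(P') = \cV(P) \times \cL$. Suppose $(0, D) \in \cR(P')$. By (\ref{eq:Q}),
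\[ D S_t^{-1} \big( D' - \sqrt{t}\, Q_P(U, W) \big)^* \in \cB \qquad \text{for all } U \in \bC W \text{ and } D' \in \cL. \]
The last factor ranges over all of $\cM$, so $D \in \mathcal{Y}_t \cap \cL = 0$. Thus $\cR(P')$ embeds in $\cV(P)$, which has dimension $n + \delta$. By Lemma \ref{lem:probe}, $X'$ has a dilation of defect at most $(n + \delta) - (n+1) < \delta$. This contradicts the choice of $X$.
\end{proof}

\begin{remark}
The bound $3n$ is optimal. The free spectrahedron over a triangle consists of the triples of positive matrices that sum to $I$, and its maximal elements are the triples of projections \cite[Theorem 6.5]{EHKM}. In any maximal dilation of $(\frac13 I_n, \frac13 I_n, \frac13 I_n)$, each projection has rank at least $n$.
\end{remark}

In the case not covered by Theorem \ref{thm:two}, the square of the equation of the ellipse divides $\det L_A(x)$. So the theorem applies whenever this determinant is square-free, and to every pencil of size at most three.

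\begin{example}
The set $\{T : 2T^*T + TT^* \leq 3I\}$ is given by a $3 \times 3$ pencil in $\operatorname{Re} T$ and $\operatorname{Im} T$, and its first level is the unit disk. It contains the $3 \times 3$ weighted shift with weights $\sqrt{3/2}$ and $\sqrt{3/4}$, but not the transpose of that shift. It is therefore not closed under complex conjugation, and \cite{EH} does not apply. By Theorem \ref{thm:two}, it is still the matrix convex hull of its absolute extreme points.
\end{example}

The obstacle in the remaining case is Lemma \ref{lem:probe}, whose proof needs one-dimensional kernels.

\begin{question}
Does every element of $\cD_A$ have a maximal dilation when $\cD_A(1)$ is an ellipse and $\dim \ker L_A(\lambda) \geq 2$ along its whole boundary?
\end{question}

\section{Commuting Extreme Points and Scalability}\label{sec:geometry}

Let $K \subseteq \bR^g$ be compact and convex. The minimal matrix convex set $\Wmin(K)$ consists of the finite sums $\sum \lambda_i G_i$ with $\lambda_i \in K$, $G_i \geq 0$, and $\sum G_i = I$. The maximal set $\Wmax(K)$ consists of the tuples whose vector states lie in $K$ \cite[\S 4]{DDSS}.

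Following \cite[\S 3]{Passer}, a point $\lambda \in K$ is \textit{simplex-bounded} if it is a vertex of a simplex containing $K$. If $\cC(1) = K$, then $\lambda \in K$ is a \textit{commuting extreme point} of $\cC$ if it is an extreme point of a compact convex set $L$ with $\cC \subseteq \Wmin(L)$. Simplex-bounded points are commuting extreme, and commuting extreme points are absolute extreme. In \cite[Question 3.10]{Passer}, it is asked whether both converses can fail for a single $\Wmax(K)$. We first show that the second converse holds at exposed points.

\begin{theorem}\label{thm:CEP}
Let $\cC$ be a closed and bounded matrix convex set. If an exposed point $\lambda$ of $\cC(1)$ is an absolute extreme point of $\cC$, then it is a commuting extreme point of $\cC$.
\end{theorem}

\begin{proof}
After an affine change of coordinates, the elements of $\cC$ are tuples of contractions $(X_1, \ldots, X_d, Y)$ with $Y \geq 0$, and $\lambda = 0$ is the only point of $\cC(1)$ with last coordinate zero. The case $d = 0$ is trivial. Let $\omega(\varepsilon)$ be the supremum of $\|X_jv\|$ over all $j$, all $(X, Y) \in \cC$, and all unit vectors $v$ with $\langle Yv, v \rangle \leq \varepsilon$. Then $\omega(\varepsilon) \to 0$ as $\varepsilon \to 0$. Otherwise, compressing to planes that contain $v$ and $X_jv$ and taking a limit would give a nontrivial dilation of $\lambda$. Choose $1 = \varepsilon_0 > \varepsilon_1 > \cdots$ tending to zero with $\omega(\varepsilon_i) \leq 4^{-i}$.

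Fix $(X, Y) \in \cC$. Let $E_i$ be the spectral projection of $Y$ for $(\varepsilon_{i+1}, \varepsilon_i]$, and put $F_i = E_0 + \cdots + E_i$ and $B_{ij} = (F_i - \frac12 E_i) X_j E_i$. Each $X_j$ annihilates $\ker Y$, so $X_j = \sum_i (B_{ij} + B_{ij}^*)$, a finite sum. Also, $B_{ij}B_{ij}^* \leq 16^{-i}F_i$. The positive matrices
\[ G_{ij}^\pm = \frac{1}{10d}\, (E_i \pm 2^iB_{ij})(E_i \pm 2^iB_{ij})^* \]
therefore satisfy
\[ G_{ij}^+ - G_{ij}^- = \frac{2^i}{5d}\,(B_{ij} + B_{ij}^*), \qquad G_{ij}^+ + G_{ij}^- \leq \frac{1}{5d}\,(E_i + 4^{-i}F_i). \]
It follows that $\sum G_{ij}^\pm \leq \frac12 I$. Since $\sum_i \varepsilon_{i+1}E_i \leq Y$ and $\varepsilon_{i+1}F_i \leq Y$, the matrix $Y' = Y - \sum \varepsilon_{i+1}G_{ij}^\pm$ satisfies $0 \leq Y' \leq I$.

Place the weight $G_{ij}^\pm$ at the point $(\pm 5d\, 2^{-i} e_j, \varepsilon_{i+1})$, the weight $\frac12 Y'$ at $(0, 2)$, and the remaining weight at the origin. This shows that $(X, Y) \in \Wmin(L)$, where $L$ is the convex hull of these points. The set $L$ is compact and does not depend on $(X, Y)$. The origin is its only point with last coordinate zero, so it is extreme.
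\end{proof}

At points that are not exposed, the conclusion can fail. This answers \cite[Question 3.10]{Passer} affirmatively.

\begin{corollary}
Let $K = \{ (x,y) \in \bR^2 : \max(-x, 0)^{3/2} \leq y \leq 2 - |x|^{3/2} \}$. Then $(0,2)$ is a commuting extreme point of $\Wmax(K)$ that is not simplex-bounded, and $(0,0)$ is an absolute extreme point of $\Wmax(K)$ that is not a commuting extreme point.
\end{corollary}

\begin{proof}
Both points are absolute extreme, by the computation of \cite[Example 3.6]{Passer}. Namely, a $2 \times 2$ dilation of the origin has the form $\left( \begin{bmatrix} 0 & a \\ \overline{a} & b \end{bmatrix}, \begin{bmatrix} 0 & 0 \\ 0 & c \end{bmatrix} \right)$. Its vector states include $(bt^2 - 2|a|t\sqrt{1-t^2},\, ct^2)$, and letting $t \to 0^+$ forces $a = 0$. The point $(0,2)$ is handled in the same way. That point is exposed, so Theorem \ref{thm:CEP} applies to it. It is not simplex-bounded because $K$ has only one supporting line there.

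For $0 < s \leq \frac12$, let $X = \begin{bmatrix} s^4 & s/2 \\ s/2 & s^4 \end{bmatrix}$ and $Y = \begin{bmatrix} 0 & 0 \\ 0 & 1 \end{bmatrix}$. A unit vector $v$ with $|v_2| = t$ gives a point $(x, t^2)$ with $|x| \leq 1$ and $-x \leq st - s^4 \leq t^{4/3}$. Hence $(X, Y) \in \Wmax(K)$.

Suppose $\Wmax(K) \subseteq \Wmin(L)$, where the origin is extreme in $L$. The only line that supports $K$ at the origin is $y = 0$. So $L$ lies in the upper half-plane and meets that line in a segment $[0, M] \times \{0\}$. Write $(X, Y) = \sum (x_i, y_i)G_i$ with $(x_i, y_i) \in L$. Since $Ye_1 = 0$, we have $G_ie_1 = 0$ unless $y_i = 0$. The Schwarz inequality $X^2 \leq \sum x_i^2G_i$ now gives
\[ \frac{s^2}{4} \leq \|Xe_1\|^2 \leq \sum x_i^2 \langle G_ie_1, e_1 \rangle \leq M \langle Xe_1, e_1 \rangle = Ms^4, \]
which is false for small $s$.
\end{proof}

Finally, \cite[Question 3.11]{Passer} asks whether $K_p = \{(x,y) : |x|^p \leq y \leq 1\}$ is \textit{scalable} for $1 < p < 2$, meaning that $\Wmax(K_p) \subseteq M \cdot \Wmin(K_p)$ for some $M > 0$. It is shown in \cite[Theorem 3.13]{Passer} that the answer is no for every $p > 4/3$. The same holds in the whole range.

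\begin{theorem}
The set $K_p$ is not scalable for any $p > 1$.
\end{theorem}

\begin{proof}
We may assume $p \leq 2$. For $0 < \varepsilon < 1$, let $X = \frac12 \varepsilon^{2/p - 1}\begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}$ and $Y = \begin{bmatrix} \varepsilon^2 & 0 \\ 0 & 1 \end{bmatrix}$. A unit vector $v$ with $|v_2| = t$ gives a point $(x,y)$ with $\max(\varepsilon^2, t^2) \leq y \leq 1$, so $|x| \leq \varepsilon^{2/p-1}t \leq y^{1/p}$. Thus $(X, Y) \in \Wmax(K_p)$.

Every point of $M \cdot K_p$ has $x^2 \leq My$. By the Schwarz inequality, every element of $M \cdot \Wmin(K_p)$ has $X^2 \leq MY$. For our pair this gives $\varepsilon^{4/p - 4} \leq 4M$, which fails for small $\varepsilon$.
\end{proof}

\end{document}
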